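\documentclass[12pt]{article}

\usepackage{latexsym}
\usepackage{amsmath,amssymb}
\usepackage{algorithm}
\usepackage{algpseudocode}

\algrenewcommand\algorithmicrequire{\textbf{Input:}}
\algrenewcommand\algorithmicensure{\textbf{Output:}}

\newcommand{\Item}{I_\sigma}
\newcommand{\Max}{{\mathcal C}_{\mathrm{max}}}
\newcommand{\MS}{{\mathcal S}}
\newcommand{\MC}{{\mathcal C}}
\newcommand{\MD}{{\mathcal D}}
\newcommand{\MH}{{\mathcal H}}
\newcommand{\MI}{{\mathcal I}}
\newcommand{\MN}{{\mathcal N}}
\newcommand{\MU}{{\mathcal U}}
\newcommand{\VV}[1]{V_{\langle#1\rangle}}
\newcommand{\tim}[1]{\theta_{#1,\mathrm{t}}}
\newcommand{\spc}[1]{\theta_{#1,\mathrm{s}}}
\newcommand{\Lone}{\mathrm{L}_1}
\newcommand{\Ltwo}{\mathrm{L}_2}

\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{thm}{Theorem}
\newenvironment{proof}{\noindent{\scshape Proof:}}{\quad $\Box$\bigskip}

\title{Upper and Lower Bounds on the Delay of Enumeration Algorithms in Set Systems}
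\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $(V,\MC)$ be a set system in which each of the $n$ elements carries a
subset of $q$ items. A member of $\MC$ is a {\em solution} if every larger
member has fewer common items. Haraguchi and Nagamochi enumerate the solutions
with two oracles: $\Lone$ finds one maximal member of $\MC$ between two given
sets, and $\Ltwo$ lists the maximal members inside a given set, of which there
are at most $\delta$. Their delay bounds allow $O(q)$ calls to $\Ltwo$ and at
least $q^2\delta$ calls to $\Lone$.
We show that, in an arbitrary system, $O(q)$ calls to $\Ltwo$ and no call to
$\Lone$ suffice, and we reduce the space by a factor of $n$.
With more space we also reduce the work done outside the oracle.
We then prove that the resulting $O(q\delta)$ oracle answers per output are
optimal when $\delta$ is polynomial in $q$, even for transitive systems and
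randomized algorithms with access to $\Lone$.
We also prove that a polynomial-delay implementation of $\Ltwo$ does not give
polynomial delay: listing $N$ solutions can require
$\Omega(N^2/\log^2N)$ oracle answers, and $O(qN^2)$ always suffice.
As an application, all $k$-vertex-connected induced or spanning subgraphs of a
mixed graph are enumerated in polynomial delay when $k$ is part of the input.
\end{abstract}

\section{Introduction}\label{sec:intro}

In this paper, we study how many oracle queries per output are needed to
enumerate the members of a set system that are maximal with respect to their
common items. We use the model of Haraguchi and Nagamochi~\cite{HNa}.

A {\em system} $(V,\MC)$ consists of a set $V$ of $n\ge1$ elements and a family
$\MC$ of non-empty subsets of $V$, called {\em components}.
It is {\em transitive} (or {\em confluent}) if $X\cup Y\in\MC$ whenever
$X,Y\in\MC$ contain a common component.
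For $X\subseteq Y\subseteq V$, we write $\Max(Y)$ for the family of maximal
components among those contained in $Y$, and $\Max(X;Y)$ for the members of
$\Max(Y)$ that contain $X$. Let $\delta\ge1$ be an upper bound on $|\Max(Y)|$
over all $Y$. The family $\MC$ is accessed through two oracles:
\begin{itemize}
\item[-] $\Lone(X,Y)$ gives one member of $\Max(X;Y)$, or $\emptyset$ if there
is none; and
\item[-] $\Ltwo(Y)$ gives the list $\Max(Y)$.
\end{itemize}
A call to $\mathrm{L}_i$ takes $\tim{i}$ time and $\spc{i}$ space, including its
answer. A {\em volume function} is a function $\rho:2^V\to\mathbb{R}$ that is
non-decreasing under inclusion. A set $X$ is {\em $\rho$-positive} if
$\rho(X)>0$, and testing this takes $\tim{\rho}$ time and $\spc{\rho}$ space.

An {\em instance} $\MI=(V,\MC,I,\sigma)$ adds a set $I$ of $q\ge1$ items and a
function $\sigma:V\to2^I$. Put $\Item(X)=\bigcap_{v\in X}\sigma(v)$ and
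$\|\sigma\|=n+\sum_{v\in V}|\sigma(v)|\le n(q+1)$.
A component $S$ is a {\em solution} if $\Item(C)\subsetneq\Item(S)$ for all
components $C\supsetneq S$. The outputs of an algorithm cut its run into
{\em intervals}, including one before the first output and one after the last.
The {\em delay} is the maximum length of an interval.

The main theorem of~\cite{HNa} enumerates the $\rho$-positive solutions in a
transitive system in
\begin{equation}\label{eq:old}
O\big(q\tim{2}+q\delta\tim{\rho}+q^2\delta(n+\tim{1})\big)
\end{equation}
delay and $O\big(n(n+q+\spc{1}+\spc{2}+\spc{\rho})\big)$ space.
The same authors later treated arbitrary systems~\cite{HNb}, in the same space
and with the last term of~(\ref{eq:old}) increased to
$q(n+q)\delta(n+\tim{1})$. These are the best general bounds that we know of.
Part~(i) of our first theorem improves both of them, in delay and in space.

\begin{thm}\label{thm:main}
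Let $\MI$ be an instance on an arbitrary system with a volume function $\rho$,
and let $N$ be the number of $\rho$-positive solutions.
They can be enumerated, without calling $\Lone$, in
\[ O\big(q\tim{2}+q\delta\tim{\rho}+q\delta\gamma\big) \]
delay and $O(s+\spc{2}+\spc{\rho})$ space, for each of the following choices:
\begin{enumerate}
\item[{\rm (i)}] $\gamma=\|\sigma\|$ and $s=n+q$;
\item[{\rm (ii)}] $\gamma=(n+q)^{1+\varepsilon}$ and $s=\delta(n+q)^{O(1)}$,
for any fixed $\varepsilon>0$; and
\item[{\rm (iii)}] $\gamma=n$ and $s=n(q+N)$.
\end{enumerate}
\end{thm}

These bounds are of little use when $\delta$ is exponential. In that case
$\Max(Y)$ can often still be listed in polynomial delay, and the conclusion
of~\cite{HNb} raises the possibility of obtaining a polynomial-delay algorithm
by running such a listing procedure as a coroutine.
To examine this, we allow $\Ltwo(Y)$ to be used as a {\em coroutine}: each
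{\em request} returns one more member of $\Max(Y)$, and a final request reports
that the list has ended. Coroutines may be interleaved or abandoned.
A {\em probe} is a request or a call to $\Lone$. Thus an ordinary call to
$\Ltwo$ amounts to at most $\delta+1$ probes.

\begin{thm}\label{thm:coroutine}
In an arbitrary system, all $N$ solutions can be enumerated so that the interval
after $r$ outputs contains $O(q\min\{\delta,r+1\})$ probes. In particular,
$O(q(N+1)^2)$ probes are made in total. Apart from one coroutine at a time, the
algorithm uses $O(\|\sigma\|)$ time per probe and $O(n+q)$ space.
\end{thm}

The next theorem gives lower bounds. They hold in the original setting of
transitive systems with both oracles, and they place no limit on space or on
computation between queries.

\begin{thm}\label{thm:lower}
Let $\mathcal{A}$ be a randomized algorithm that, on every instance on a
transitive system, enumerates the $\rho$-positive solutions correctly with
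probability at least $2/3$. In each case below, there are an instance on a
transitive system with the given parameters and a run of $\mathcal{A}$ on it with
the stated property. In {\rm (i)} and {\rm (iii)} we have $\rho\equiv1$.
\begin{enumerate}
\item[{\rm (i)}] For any integers $q,t,\delta$ with $2\le t\le q/3$ and
$2\le\delta\le\binom{q}{t-1}$, some interval contains at least $q\delta/(18t)$
probes.
\item[{\rm (ii)}] For any $q\ge2$ and $\delta\ge1$, some interval contains at
least $q\delta/4$ tests of $\rho$.
\item[{\rm (iii)}] For infinitely many $n$, with $q\le n$, $\delta=2^{\Theta(n)}$
and $N=2^{\Theta(n)}$ solutions, the run makes $\Omega(N^2/\log^2N)$ probes, and
some interval contains $\Omega(\delta/\log\delta)$ probes. This holds even if
$\mathcal{A}$ is promised that $\Lone$ runs in polynomial time and $\Ltwo$ in
polynomial delay.
\end{enumerate}
\end{thm}

Suppose that $2\le\delta\le q^{O(1)}$. Then $t$ is a constant in (i), so the
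optimal number of probes in an interval is $\Theta(q\delta)$. In particular,
some interval contains $\Omega(q)$ ordinary calls to $\Ltwo$ or
$\Omega(q\delta)$ calls to $\Lone$. By (ii), the optimal number of tests of
$\rho$ is also $\Theta(q\delta)$. The remaining term $q\delta n$ of
Theorem~\ref{thm:main}(iii) is the cost of reading $q\delta$ characteristic
vectors. Finally, (iii) rules out a general polynomial-delay algorithm based on
coroutines, and it shows that the quadratic bound in
Theorem~\ref{thm:coroutine} is tight up to a polylogarithmic factor.

The remaining sections are as follows.
\begin{itemize}
\item Section~\ref{sec:prel} fixes notation and characterizes solutions.
\item Section~\ref{sec:alg} presents the algorithms for
Theorems~\ref{thm:main} and~\ref{thm:coroutine}.
\item Section~\ref{sec:lower} proves Theorem~\ref{thm:lower}.
\item Section~\ref{sec:app} gives applications to graphs. In particular, it
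removes the assumption that $k$ is fixed from the results of~\cite{HNa} on
$k$-vertex-connected subgraphs.
\item Section~\ref{sec:conc} describes the gaps that remain.
\end{itemize}

\section{Preliminaries}\label{sec:prel}

We write $[a,b]=\{a,a+1,\ldots,b\}$ and identify $I$ with $[1,q]$.
We put $\Item(\emptyset)=I$ and $\Max(\emptyset)=\emptyset$.
Algorithms run on a random access machine. The function $\sigma$ is given as
read-only lists, which are not counted in the space. In
Theorem~\ref{thm:main}(ii), the algorithm is given the bounds $\delta$, $\tim{2}$
and $\tim{\rho}$ so that it can schedule its outputs.

For $J\subseteq I$, let $\VV{J}=\{v\in V\mid J\subseteq\sigma(v)\}$. Then
$X\subseteq\VV{J}$ if and only if $J\subseteq\Item(X)$.
The following facts are also used in~\cite{HNa,HNb}.

\begin{lem}\label{lem:basic}
In an instance on an arbitrary system:
\begin{enumerate}
\item[{\rm (i)}] every member of $\Max(\VV{J})$ is a solution, for any
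$J\subseteq I$; and
\item[{\rm (ii)}] every solution $S$ belongs to $\Max(\VV{\Item(S)})$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) Let $S\in\Max(\VV{J})$. A component $C\supsetneq S$ with
$\Item(C)=\Item(S)\supseteq J$ would lie in $\VV{J}$, against the maximality
of $S$.

(ii) A component $C$ with $S\subsetneq C\subseteq\VV{\Item(S)}$ would satisfy
$\Item(C)=\Item(S)$.
\end{proof}

\section{Enumerating Solutions in Arbitrary System}\label{sec:alg}

The algorithms of~\cite{HNa,HNb} traverse a tree of solutions and use $\Lone$ to
compute the parent of each candidate. We branch on items instead, so that no
parent has to be computed.

\paragraph{Related studies.}
Binary partition with an emptiness test is a standard method; see
e.g.~\cite{MS}. For closed sets it appears in Ganter's algorithm~\cite{G} and in
the algorithm of Boley et al.~\cite{BHPW} for strongly accessible systems, and it
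is among the methods for connected subgraphs compared in~\cite{WTH}. The point
here is Lemma~\ref{lem:witness}, by which one call to $\Ltwo$ is an emptiness
test in any system. Section~\ref{sec:store} follows the dictionary-based approach
of~\cite{NR,HMSN}. Section~\ref{sec:batch} adapts the batched search with
rectangular matrix multiplication that Comin and Rizzi~\cite{CR} devised for
maximal cliques.

\subsection{Defining Search Tree}

A {\em node} of depth $j\in[0,q]$ is a pair $(J,j)$ with $J\subseteq[1,j]$.
The root is $(\emptyset,0)$, and the nodes of depth $q$ are the {\em leaves}.
For $j<q$, the first child of $(J,j)$ is $(J\cup\{j+1\},j+1)$ and the second
child is $(J,j+1)$. Let $\MS(J,j)$ be the family of $\rho$-positive solutions $S$
such that
\begin{equation}\label{eq:prefix}
\Item(S)\cap[1,j]=J.
\end{equation}
The family of the root consists of all $\rho$-positive solutions, and the family
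of a non-leaf node is the disjoint union of those of its children.
We call $(J,j)$ {\em live} if $\MS(J,j)\ne\emptyset$.
A {\em witness} of $(J,j)$ is a $\rho$-positive member $S$ of $\Max(\VV{J})$ that
satisfies~(\ref{eq:prefix}).

\begin{lem}\label{lem:witness}
\begin{enumerate}
\item[{\rm (i)}] A node is live if and only if it has a witness.
\item[{\rm (ii)}] The witnesses of a leaf $(J,q)$ are exactly the members of
$\MS(J,q)$.
\end{enumerate}
\end{lem}
\begin{proof}
Every witness of $(J,j)$ belongs to $\MS(J,j)$ by Lemma~\ref{lem:basic}(i).

(i) Let $S\in\MS(J,j)$. Since $S\subseteq\VV{J}$, some $T\in\Max(\VV{J})$
contains $S$. Then $\rho(T)\ge\rho(S)>0$ and
$J\subseteq\Item(T)\subseteq\Item(S)$. Hence $\Item(T)\cap[1,j]=J$, and $T$ is a
witness.

(ii) Each $S\in\MS(J,q)$ has $\Item(S)=J$ and is a witness by
Lemma~\ref{lem:basic}(ii).
\end{proof}

\subsection{Traversing Search Tree}

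\begin{algorithm}[h]
\caption{{\sc Search}$(J,j)$: Generating the solutions below a node}
\label{alg:search}
\begin{algorithmic}[1]
\Require A node $(J,j)$
\Ensure The family $\MS(J,j)$
\If{$j=q$}
  \State Output each witness of $(J,q)$
\ElsIf{$(J,j)$ has a witness}
  \State {\sc Search}$(J\cup\{j+1\},j+1)$;
  \State {\sc Search}$(J,j+1)$
\EndIf
\end{algorithmic}
\end{algorithm}

By Lemma~\ref{lem:witness}, {\sc Search}$(\emptyset,0)$ in
Algorithm~\ref{alg:search} outputs every $\rho$-positive solution exactly once.
To {\em examine} a node means to look for its witnesses.

\begin{lem}\label{lem:search}
In a run of {\sc Search}$(\emptyset,0)$:
\begin{enumerate}
\item[{\rm (i)}] $O(q)$ nodes are examined in each interval; and
\item[{\rm (ii)}] when $(J,j)$ is examined, every $\rho$-positive member of
$\Max(\VV{J})$ that is not a witness has already been output.
\end{enumerate}
\end{lem}
\begin{proof}
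(i) Let $x$ and $y$ be consecutive live leaves. A node examined between them has
a live parent $p$. The call for $p$ contains a live leaf, which is either no
later than $x$ or no earlier than $y$. Hence $p$ is an ancestor of $x$ or of $y$,
and there are at most $4q$ such nodes. The same argument applies before the first
live leaf and after the last one. If no leaf is live, then only the root is
examined.

(ii) Such a set $S$ is a solution with $\Item(S)\cap[1,j]\supsetneq J$. Let $i$
be the smallest item of $\Item(S)\setminus J$. Then $S$ belongs to the family of
the first child of the node $(J\cap[1,i-1],i-1)$, whereas $(J,j)$ lies in the
subtree of the second child.
\end{proof}

\noindent{\scshape Proof of Theorem~\ref{thm:main}(i):}
We keep $J$ in one array of length $q$. To examine $(J,j)$, we compute $\VV{J}$
in $O(\|\sigma\|)$ time and call $\Ltwo$ once. For each returned set $S$, we test
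$\rho$ and count the occurrences of each item in the lists $\sigma(v)$, $v\in S$.
Since $J\subseteq\Item(S)$, condition~(\ref{eq:prefix}) holds if and only if
exactly $|J|$ items of $[1,j]$ occur $|S|$ times. Checking this and resetting the
counters takes
\begin{equation}\label{eq:cost}
O\Big(\sum_{v\in S}(1+|\sigma(v)|)\Big)=O(\|\sigma\|)
\end{equation}
time. So one examination takes $O(\tim{2}+\delta(\tim{\rho}+\|\sigma\|))$ time,
and Lemma~\ref{lem:search}(i) gives the delay. The answer of $\Ltwo$ is discarded
before the recursive calls. Each of the $q+1$ levels of recursion therefore needs
only $O(1)$ words, which gives the space bound. \quad$\Box$\bigskip

\noindent{\scshape Proof of Theorem~\ref{thm:coroutine}:}
Take $\rho\equiv1$ and use the same implementation. At a non-leaf node, abandon
the coroutine at the first witness. At a leaf, output each witness when it is
returned. In the interval after $r$ outputs, an examined node receives at most
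$\min\{\delta,r\}$ non-witnesses by Lemma~\ref{lem:search}(ii), and it makes at
most one further request. Now apply Lemma~\ref{lem:search}(i).
\quad$\Box$

\subsection{Storing Solutions}\label{sec:store}

The factor $\|\sigma\|$ is spent on recognizing sets that belong to other
branches. If the solutions can be stored, a dictionary does this faster.

\begin{lem}\label{lem:step}
Every $\rho$-positive solution $S\notin\Max(V)$ belongs to
$\Max(\VV{\Item(T)\cup\{i\}})$ for some $\rho$-positive solution $T\supsetneq S$
and some item $i\notin\Item(T)$.
\end{lem}
\begin{proof}
By Lemma~\ref{lem:basic}(ii), there is a minimal $J\subseteq\Item(S)$ with
$S\in\Max(\VV{J})$. It is not empty, so we can take $i\in J$. By minimality, some
$T\in\Max(\VV{J\setminus\{i\}})$ properly contains $S$. This $T$ is a
$\rho$-positive solution. We have $i\notin\Item(T)$ because
$T\not\subseteq\VV{J}$. From $J\subseteq\Item(T)\cup\{i\}\subseteq\Item(S)$ we
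get $S\subseteq\VV{\Item(T)\cup\{i\}}\subseteq\VV{J}$, and the claim follows.
\end{proof}

\begin{algorithm}[h]
\caption{Enumeration with a dictionary}\label{alg:dict}
\begin{algorithmic}[1]
\State Insert the $\rho$-positive members of $\Max(V)$ into a dictionary and a
queue;
\While{the queue is not empty}
  \State Remove a set $T$ from the queue and output it;
  \For{{\bf each} $i\in I\setminus\Item(T)$ and
       $S\in\Max(\VV{\Item(T)\cup\{i\}})$}
    \If{$\rho(S)>0$ and $S$ is not in the dictionary}
      \State Insert $S$ into the dictionary and the queue
    \EndIf
  \EndFor
\EndWhile
\end{algorithmic}
\end{algorithm}

\noindent{\scshape Proof of Theorem~\ref{thm:main}(iii):}
Algorithm~\ref{alg:dict} outputs only $\rho$-positive solutions, each at most
once. It outputs all of them by Lemma~\ref{lem:step} and downward induction on
size. We store $\sigma$ as an $n\times q$ matrix, and we implement the dictionary
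as a binary trie of characteristic vectors, with $O(n)$ time per operation. One
iteration computes $\Item(T)$ and all sets $\VV{\Item(T)\cup\{i\}}$ in $O(nq)$
time, calls $\Ltwo$ at most $q$ times, and spends $O(\tim{\rho}+n)$ time on each
of at most $q\delta$ sets. \quad$\Box$

\subsection{Processing Nodes in Batches}\label{sec:batch}

We use the following theorem of Lotti and Romani~\cite{LR}: for every
$\varepsilon>0$ there is an integer $c\ge1$ such that an $M^c\times M$ matrix can
be multiplied by an $M\times M$ matrix with $O(M^{c+1+\varepsilon})$ arithmetic
operations. The product is computed by recursive use of a fixed bilinear scheme.
For $0/1$ matrices it therefore involves only integers of $O(\log M)$ bits, after
denominators are cleared. Put
\[ M=n+q,\qquad B=M^c,\qquad
\tau=\tim{2}+\delta(\tim{\rho}+M^{1+\varepsilon}). \]

The {\em batch procedure} keeps a pool of nodes, grouped by depth. Each node
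$(J,j)$ is stored with the characteristic vectors of $J$ and $\VV{J}$. Initially
the pool contains the root. One {\em batch} consists of the following steps.
\begin{enumerate}
\item Remove the $B$ deepest nodes from the pool, or all nodes if there are fewer
than $B$.
\item Call $\Ltwo(\VV{J})$ for each removed node $(J,j)$. Form a matrix whose rows
are the characteristic vectors of the returned $\rho$-positive sets.
\item Multiply it by the $n\times q$ matrix whose $(v,i)$ entry is $1$ if
$i\notin\sigma(v)$ and $0$ otherwise. The zeros in the row of a set $S$ give
$\Item(S)$, so all witnesses can be identified.
\item {\em Report} the witnesses of the removed leaves. Insert both children of
every removed live non-leaf node into the pool.
\end{enumerate}
The procedure ends when the pool is empty. It examines the same nodes as
{\sc Search}, so it reports each $\rho$-positive solution once. The matrix in
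step~2 has at most $\delta B$ rows, and hence a batch takes $O(B\tau)$ time.

\begin{lem}\label{lem:batch}
\begin{enumerate}
\item[{\rm (i)}] The pool always has at most $P=2(q+1)B$ nodes.
\item[{\rm (ii)}] Any $20q^2$ consecutive batches report at least $3qB$
solutions.
\end{enumerate}
\end{lem}
\begin{proof}
(i) A batch that inserts a node of depth $j+1$ has removed a node of depth $j$.
It has therefore removed all earlier nodes of depth $j+1$. So there are never
more than $2B$ nodes of one depth.

(ii) The minimum depth in the pool never decreases, and it increases in a batch
that removes fewer than $B$ nodes. There are thus at most $q+1$ such batches, and
the given batches remove at least $(20q^2-q-1)B$ nodes.

Suppose that they report $r$ solutions. Then they remove at most $r$ live leaves.
Every live non-leaf node that they remove is a proper ancestor of one of these
leaves or of a node left in the pool at the end. So there are at most $q(r+P)$
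such nodes. Every removed node is a child of one of them or was in the pool at
the start. Therefore
\[ (20q^2-q-1)B\le P+2q(r+P), \]
which gives $2qr\ge(16q^2-7q-3)B\ge6q^2B$.
\end{proof}

\noindent{\scshape Proof of Theorem~\ref{thm:main}(ii):}
Put $R=qB$. We first run Algorithm~\ref{alg:dict} until it has produced a family
$\MD$ of $2R$ solutions. We output every second one at once and put the other $R$
into a buffer. This stage has delay $O(q\tau)$ and stores $O(qR\delta)$ sets. If
Algorithm~\ref{alg:dict} ends earlier, we output the buffer and stop. Otherwise
we keep $\MD$ in a trie.

We then run the batch procedure in {\em rounds}. A round lasts until $R$ solutions
outside $\MD$ have been reported or the procedure ends. These solutions are
collected in a second buffer. A round may be suspended in the middle of a batch.
By Lemma~\ref{lem:batch}(ii) and $|\MD|=2R$, a round meets at most $20q^2+1$
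batches, so it takes at most $c'Rq\tau$ steps for a constant $c'$.

During a round, we output one solution from the first buffer after every
$c'q\tau$ steps. If an oracle call or a test of $\rho$ is in progress, we wait for
its end, which takes at most $\tau$ steps. When the round is over, we output what
remains in the first buffer and exchange the two buffers. After the last round we
output both buffers. Every round starts with $R$ buffered solutions, so the delay
is $O(q\tau)$. The dictionary, pool, buffers and matrices occupy
$\delta M^{O(1)}$ space. \quad$\Box$

\subsection{Enumerating Components}

Let $V=\{v_1,\ldots,v_n\}$, $I=[1,n]$ and $\sigma(v_i)=I\setminus\{i\}$. Distinct
sets then have distinct common item sets, so every component is a solution, as
observed in~\cite{HNa}. There is no need to store $\sigma$. We have
$\VV{J}=V\setminus\{v_i\mid i\in J\}$, and a set $S\subseteq\VV{J}$
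satisfies~(\ref{eq:prefix}) if and only if
$|S\cap\{v_1,\ldots,v_j\}|=j-|J|$. This test takes no longer than reading $S$.
Algorithm~\ref{alg:search} therefore gives the following.

\begin{cor}\label{cor:comp}
The $\rho$-positive components of an arbitrary system can be enumerated in
$O\big(n(n+\tim{2}+\delta\tim{\rho})\big)$ delay and $O(n+\spc{2}+\spc{\rho})$
space.
\end{cor}

\section{Lower Bounds in Transitive System}\label{sec:lower}

We construct instances in which an extra solution could be hidden in many places.
An attempt to inspect one of these places is answered mostly with solutions that
are already known. The sets that miss one pair of elements in
Section~\ref{sec:exp} are borrowed from the hardness proof of Lawler, Lenstra and
Rinnooy Kan~\cite{LLR} for maximal independent sets.

\subsection{Hiding a Solution}

Consider a base instance with $N$ $\rho$-positive solutions, and a set $\MH$ of
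{\em alternatives}. Each alternative has the same $V$, $I$, $\sigma$ and $\delta$
as the base instance, but a different family of $\rho$-positive solutions. Fix the
answers of the oracles for all of these instances. A query in a run on the base
instance {\em exposes} an alternative if its answer would be different there.

\begin{lem}\label{lem:hide}
Suppose that a certain kind of query is counted, and that every run on the base
instance with $p$ counted queries exposes at most $\kappa p$ alternatives. If an
algorithm is correct with probability at least $2/3$ on each of these instances,
then some correct run on the base instance makes at least $|\MH|/(2\kappa)$
counted queries. At least $|\MH|/(2\kappa(N+1))$ of them lie in one interval.
\end{lem}
\begin{proof}
Otherwise every correct run on the base instance leaves more than half of $\MH$
unexposed. By averaging, there is an alternative such that, with probability
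greater than $1/3$, the run is correct and does not expose it. With the same
random choices, the algorithm gives the same output on that alternative, where it
is wrong. This is a contradiction. A correct run has $N+1$ intervals, which gives
the last claim.
\end{proof}

\subsection{Constructing Transitive Systems}\label{sec:constr}

Given $V$, $I$, $\sigma$ and $t\in[1,q]$, define
$\MU=\{Y\subseteq V\mid|\Item(Y)|<t\}$. This family is closed under taking
supersets.

\begin{lem}\label{lem:layer}
Let $\MN$ be a family of non-empty sets outside $\MU$, partitioned into classes.
Suppose that each class is closed under union, that the members of a class have
the same common item set, and that members of different classes are incomparable.
Then $\MC=\MU\cup\MN$ has the following properties.
\begin{enumerate}
\item[{\rm (i)}] $\MC$ is transitive.
\item[{\rm (ii)}] If $Y\in\MU$, then $\Max(Y)=\{Y\}$. Otherwise $\Max(Y)$ consists
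of the largest member inside $Y$ of each class that has a member inside $Y$.
\item[{\rm (iii)}] The solutions in $\MN$ are the largest members of the classes,
and $\MU$ contains at most $\sum_{i<t}\binom{q}{i}$ solutions.
\end{enumerate}
\end{lem}
\begin{proof}
(i) Let $X,Y,Z\in\MC$ with $Z\subseteq X\cap Y$. If $X$ or $Y$ is in $\MU$, then
so is $X\cup Y$. Otherwise all three sets are in $\MN$. They then lie in one
class, which contains $X\cup Y$.

(ii) A set outside $\MU$ has no subset in $\MU$, so the claim follows from the
assumptions on the classes.

(iii) A component that properly contains the largest member of a class is in
$\MU$, and so it has fewer common items. The other members of the class have the
same common items as the largest one and are not solutions. A solution
$S\in\MU$ equals $\VV{\Item(S)}$ by (ii) and Lemma~\ref{lem:basic}(ii).
\end{proof}

For $t\le q/3$ and $1\le i\le t$, we have $\binom{q}{i-1}\le\binom{q}{i}/2$. Hence
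\begin{equation}\label{eq:binom}
\sum_{i<t}\binom{q}{i}\le2\binom{q}{t-1}\le\binom{q}{t}.
\end{equation}

\paragraph{Transversals.}
Let $K$ be the union of $d$ disjoint pairs $K_i=\{a_i,b_i\}$. A {\em transversal}
consists of one element from each pair. It is {\em even} or {\em odd} according to
the number of elements $b_i$ in it. There are $D=2^{d-1}$ of each kind. The
transversals lying between two given sets, if there are any, are obtained by
choosing freely in some of the pairs. Consequently:
\begin{itemize}
\item[(P)] if at least two transversals lie between two given sets, then exactly
half of them are even.
\end{itemize}

The proofs of parts (i) and (iii) of Theorem~\ref{thm:lower} share the following
setting. We have $V=W\cup K$ for a set $W$ disjoint from $K$, and $\sigma(v)=I$
for $v\in K$. The base system is $\MU\cup\MN$, where every even transversal forms
a class of $\MN$ by itself. Each alternative adds one new class $\{H\}$, where
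$H\notin\MU$, the set $H\cap K$ is an odd transversal, and $H$ is incomparable
with all members of $\MN$. We identify the alternative with $H$.

By Lemma~\ref{lem:layer}, the alternative is transitive and has $H$ as an
additional solution. Its family $\Max(Y)$ gains the member $H$ if
$H\subseteq Y\notin\MU$, and is otherwise unchanged. Its oracles answer as in the
base system, except that $\Ltwo$ lists $H$ last and $\Lone$ returns $H$ when no
other answer exists. This has two consequences.
\begin{itemize}
\item[(A)] A call $\Lone(X,Y)$ exposes $H$ only if
$X\subseteq H\subseteq Y\notin\MU$ and $\Max(X;Y)=\emptyset$ in the base system.
\item[(B)] A coroutine on $Y$ exposes $H$ only at its final request, and only if
$H\subseteq Y\notin\MU$. It has then listed all even transversals in $Y$. By (P),
its number of requests, including the final one, is at least the number of odd
transversals in $Y$.
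\end{itemize}

\subsection{Few Maximal Components}

\noindent{\scshape Proof of Theorem~\ref{thm:lower}(i):}
Let $D=2^{d-1}$ be the largest power of two with $D+1\le\delta$. Then
$D\ge\delta/2$. For each $J\subseteq I$ with $|J|=t$, take a set $W_J$ of $D$ new
elements $u$ with $\sigma(u)=J$. Let $W$ be the union of these sets. A set that
meets two of them is in $\MU$, so $|Y\cap W|\le D$ for all $Y\notin\MU$.

Let $\MN$ consist of the even transversals, and let $\MH$ consist of all sets
$\{u\}\cup T$ with $u\in W$ and $T$ an odd transversal. Then
$|\MH|=\binom{q}{t}D^2$. In all of these instances, $|\Max(Y)|\le D+1\le\delta$.

We show that Lemma~\ref{lem:hide} applies to probes with $\kappa=D$. By (B), a
coroutine on $Y$ with $p$ requests exposes at most $p$ choices of $T$ and at most
$D$ choices of $u$. Now consider a call $\Lone(X,Y)$ as in (A). If $X$ meets $W$,
then $u$ is determined and there are at most $D$ choices of $T$. If
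$X\subseteq K$, then no even transversal lies between $X$ and $Y$. In this case
$T$ is determined by (P), and there are at most $D$ choices of $u$.

By Lemma~\ref{lem:layer}(iii) and~(\ref{eq:binom}),
$N+1\le2\binom{q}{t-1}+D+1\le3\binom{q}{t-1}$. So some interval contains at least
\[
\frac{\binom{q}{t}D}{6\binom{q}{t-1}}
\ge\frac{\delta}{12}\cdot\frac{q-t+1}{t}\ge\frac{q\delta}{18t}
\]
probes. \quad$\Box$\bigskip

For fixed $t$, these instances have polynomial size in $q$.\bigskip

\noindent{\scshape Proof of Theorem~\ref{thm:lower}(ii):}
For each item $i$, let $V$ contain $\delta$ elements $u$ with $\sigma(u)=\{i\}$.
Apply Lemma~\ref{lem:layer} with $t=1$ and with each singleton as a class. The
system is transitive, $|\Max(Y)|\le\delta$ for all $Y$, and the solutions are $V$
and the singletons. In the base instance let $\rho(Y)=|Y|-1$, so that $N=1$. For
each $u\in V$, an alternative changes $\rho(\{u\})$ to $1$; this is still a volume
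function. A test of $\rho$ exposes at most one of the $q\delta$ alternatives, and
a probe exposes none. Apply Lemma~\ref{lem:hide} with $\kappa=1$.
\quad$\Box$

\subsection{Exponentially Many Maximal Components}\label{sec:exp}

In the construction for part~(i), the set $W$ has more than $\delta$ elements. To
make $\delta$ exponential in $n$, we shrink $W$ and add components that keep
$\Lone$ from revealing much.\bigskip

\noindent{\scshape Proof of Theorem~\ref{thm:lower}(iii):}
Let $t\ge1$, $q=3t$ and $L=\binom{q}{t}$. Choose $d$ so that $D\le L<2D$. Let
$W=\{w_1,\ldots,w_q\}$ and $\sigma(w_i)=I\setminus\{i\}$. Then $Y\in\MU$ if and
only if $|Y\cap W|>2t$. Since $3^t\le L\le8^t$, we have $d\ge2$,
$n=q+2d=\Theta(t)$ and $d=\Theta(t)$.

For each of the $L$ sets $U\subseteq W$ with $|U|=2t$ and each $i\in[1,d]$, let
$\MN(U,i)$ consist of the sets $U\cup Z$, $Z\subseteq K$, such that
\begin{center}
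$Z$ misses $K_i$, meets every other pair, and contains some pair entirely.
\end{center}
The classes of $\MN$ are these families and the even transversals. Let $\MH$
consist of the $LD$ sets $U\cup T$, where $|U|=2t$ and $T$ is an odd transversal.

We check the assumptions of Lemma~\ref{lem:layer}. Each $\MN(U,i)$ is closed under
union, and its members have the same common item set. If a member of $\MN(U,i)$
is contained in a member of $\MN(U',i')$, then $U=U'$ by size. Also $i=i'$, since
otherwise the former would meet $K_{i'}$. A member of $\MN(U,i)$ misses one pair
and contains another, so it is incomparable with every set whose intersection with
$K$ is a transversal. Finally, a member of $\MH$ is incomparable with every even
transversal.

The lemma shows that we may take $\delta=D+d+1$. Together with~(\ref{eq:binom}),
it gives
\[ dL\le N\le L+D+dL\le(d+2)L. \]

We claim that $\kappa=1$ works. If $U\cup T\subseteq Y\notin\MU$, then
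$U=Y\cap W$. So by (B), a coroutine with $p$ requests exposes at most $p$
alternatives. Suppose next that $\Lone(X,Y)$ exposes some $U\cup T$. Then $Y$
meets every pair. Call a pair {\em free} if it is contained in $Y$ and disjoint
from $X$. If two pairs $K_i$ and $K_{i'}$ were free, then $Y\setminus K_i$ would be
a member of $\MN(U,i)$ between $X$ and $Y$, contradicting (A). Hence at most one
pair is free. At most two transversals then lie between $X\cap K$ and $Y$, and at
most one of them is odd. This proves the claim.

By Lemma~\ref{lem:hide}, some run makes at least
$LD/2\ge L^2/4=\Omega(N^2/\log^2N)$ probes. One of its intervals contains at least
$LD/(2(N+1))\ge D/(2(d+3))=\Omega(\delta/\log\delta)$ probes.

It remains to implement the oracles. For $Y\notin\MU$, the family $\Max(Y)$
consists of those sets $Y\setminus K_i$ that belong to $\MN(Y\cap W,i)$, the even
transversals in $Y$, and possibly the added set $H$. In each of the instances, it
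can be listed in polynomial delay, and a member containing $X$ can be found in
polynomial time. \quad$\Box$\bigskip

The same construction shows what a polynomial-delay algorithm would achieve even
if it could read the programs of the oracles.

\begin{cor}
From a Boolean circuit $\varphi$ with $\ell$ inputs, one can construct in
polynomial time an instance on a transitive system, with a polynomial-time $\Lone$
and a polynomial-delay $\Ltwo$, such that enumerating its solutions in polynomial
delay decides the satisfiability of $\varphi$ in $2^{\ell/2}|\varphi|^{O(1)}$ time.
\end{cor}
\begin{proof}
We may assume that $\ell$ is even. Take the least $t$ with $L\ge2^{\ell/2+1}$.
Then $L=O(2^{\ell/2})$ and $d-1\ge\ell/2$. Let $U\cup T\in\MH$ encode an
assignment: one half is the lexicographic rank of $U$ modulo $2^{\ell/2}$, and the
other half is given by the choices of $T$ in the first $\ell/2$ pairs. Every
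assignment is encoded. Add to the base system all members of $\MH$ that encode
satisfying assignments. The members of $\MH$ have equal size, so
Lemma~\ref{lem:layer} still applies.

If the base system has no answer to $\Lone(X,Y)$, the argument on free pairs
leaves at most one member of $\MH$ to test. The oracle $\Ltwo$ scans the
transversals in $Y$ in Gray code order. Even and odd ones then alternate, so its
delay is polynomial. The circuit is satisfiable if and only if a member of $\MH$
occurs among the first $(d+2)L+1$ outputs.
\end{proof}

\section{Enumerating Subgraphs}\label{sec:app}

In this section $G$ is a graph with $n$ vertices and $m$ edges.

\subsection{Connectors and Cliques}

Let $G$ be undirected. If $\MC$ is the family of vertex sets that induce connected
subgraphs, the solutions are called {\em connectors}. Here the members of
$\Max(Y)$ are disjoint, so the costs~(\ref{eq:cost}) at one node add up to
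$O(\|\sigma\|)$. Algorithm~\ref{alg:search} thus has delay $O(q(m+\|\sigma\|))$
and uses $O(q+n+m)$ space. The bounds in~\cite{HNa} are $O(q^2(n+m)n)$ and
$O((q+n+m)n)$. Other algorithms for this case are compared in~\cite{WTH}.

The example that motivates coroutines in~\cite{HNb} is the family of cliques.
Despite Theorem~\ref{thm:lower}(iii), this case has a direct solution. Add the
items to $G$ as a clique of new vertices, and join each $v\in V(G)$ to the items in
$\sigma(v)$. A non-empty clique $S$ of $G$ is a solution if and only if no vertex
$v\notin S$ of $G$ is adjacent to all of $S$ and has $\sigma(v)\supseteq\Item(S)$.
This says that $S\cup\Item(S)$ is a maximal clique of the new graph. Every maximal
clique other than $I$ has this form. Hence the algorithm of Tsukiyama et
al.~\cite{TIAS} lists the solutions in polynomial delay.

\subsection{$k$-Vertex-Connected Subgraphs}

Let $G$ be a mixed graph, that is, a graph with directed and undirected edges, and
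let $k\ge1$. For distinct vertices $u$ and $v$, let $\kappa(u,v;G)$ be the least
number of edges and vertices other than $u,v$ whose removal destroys all paths from
$u$ to $v$. The graph is {\em $k$-vertex-connected} if it has more than $k$
vertices and $\kappa(u,v;G)\ge k$ for all such $u,v$.

\paragraph{Related studies.}
The delay in~\cite{HNa} is $O(\min\{k+1,n^{1/2}\}n^{k+4}m)$ for
$k$-vertex-connected induced subgraphs and $O(\min\{k+1,n^{1/2}\}m^{k+5})$ for
spanning subgraphs. For induced subgraphs of undirected graphs with $k=2$, Tada and
Haraguchi~\cite{TH} achieve linear delay. We implement $\Ltwo$ by splitting along
small cuts. This recursion is well known, and Wen et al.~\cite{W} analyze it for
undirected graphs. We include a proof that covers mixed graphs.

\begin{lem}\label{lem:split}
Let $\MC$ be the family of vertex sets that induce $k$-vertex-connected subgraphs.
Then $|\Max(Y)|\le n$ for all $Y$, and $\Ltwo$ can be implemented in
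$O(k^2n^2(n+m))$ time and $O(n(n+m))$ space.
\end{lem}
\begin{proof}
We discard $Y$ if $|Y|\le k$, and we report $Y$ if $G[Y]$ is $k$-vertex-connected.
Otherwise there is a partition $Y=A\cup R\cup A'$ with $A,A'\ne\emptyset$ such that
$|R|$ plus the number of edges that can be traversed from $A$ to $A'$ is less than
$k$. We then recurse on $A\cup R$ and $A'\cup R$. Any $k$ vertices of $Y$ include
one outside $R$. So we can find such a partition, if one exists, by testing
$\kappa(u,v;G[Y])\ge k$ and $\kappa(v,u;G[Y])\ge k$ for $k$ fixed vertices $u$ and
all other $v$. Each test uses at most $k$ augmenting paths, for a total of
$O(k^2n(n+m))$ time.

No component inside $Y$ meets both $A$ and $A'$, so each one lies in a reported
set. Sets reported in different branches share fewer than $k$ vertices and are
incomparable. Hence the reported sets form $\Max(Y)$.

Put $p(Y)=|Y|-k$. Both $p(A\cup R)$ and $p(A'\cup R)$ are less than $p(Y)$, and
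their sum is $|Y|+|R|-2k\le p(Y)-1$. By induction, if $|Y|>k$ then at most $p(Y)$
sets in the recursion are not discarded. All the bounds follow.
\end{proof}

\begin{thm}\label{thm:kconn}
Let $G$ be a mixed graph and let $k\ge1$ be part of the input.
\begin{enumerate}
\item[{\rm (i)}] Given $I$ and $\sigma$, the solutions in the system of
Lemma~\ref{lem:split} can be enumerated in $O\big(qn^2(k^2(n+m)+q)\big)$ delay and
$O(q+n(n+m))$ space.
\item[{\rm (ii)}] The vertex sets that induce $k$-vertex-connected subgraphs can be
enumerated in $O(k^2n^3(n+m))$ delay and $O(n(n+m))$ space.
\item[{\rm (iii)}] The edge sets that form $k$-vertex-connected subgraphs, or only
those that form spanning ones, can be enumerated in $O(k^2n^2(n+m)^2)$ delay and
$O(n(n+m))$ space.
\end{enumerate}
\end{thm}
\begin{proof}
Parts (i) and (ii) follow from Lemma~\ref{lem:split}, with
Theorem~\ref{thm:main}(i) and Corollary~\ref{cor:comp} respectively.

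For (iii), take $E(G)$ as the set of elements. Adding edges between the vertices of
a $k$-vertex-connected graph preserves its connectivity. Hence, for
$Y\subseteq E(G)$, the family $\Max(Y)$ consists of the edge sets of the maximal
$k$-vertex-connected induced subgraphs of $(V(G),Y)$. Lemma~\ref{lem:split}
computes it, and Corollary~\ref{cor:comp} applies. For spanning subgraphs, let
$\rho(F)$ be the number of end-vertices of edges in $F$ minus $n-1$.
\end{proof}

\section{Concluding Remarks}\label{sec:conc}

Table~\ref{tab:result} compares Theorem~\ref{thm:main} with the earlier bounds.

\begin{table}[h]
\centering
\caption{Every delay has the form $O(q\tim{2}+q\delta\tim{\rho}+q\delta\gamma)$.
The space of the oracles is omitted; it is multiplied by $n$ in the first two rows
only.}
\label{tab:result}
\medskip
\begin{tabular}{llll}
\hline
{\bf Result} & {\bf System} & $\gamma$ & {\bf Space}\\
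\hline
\cite{HNa} & transitive & $q(n+\tim{1})$ & $O(n(n+q))$\\
\cite{HNb} & arbitrary & $(n+q)(n+\tim{1})$ & $O(n(n+q))$\\
Theorem~\ref{thm:main}(i) & arbitrary & $\|\sigma\|\le n(q+1)$ & $O(n+q)$\\
Theorem~\ref{thm:main}(ii) & arbitrary & $(n+q)^{1+\varepsilon}$ &
$\delta(n+q)^{O(1)}$\\
Theorem~\ref{thm:main}(iii) & arbitrary & $n$ & $O(n(q+N))$\\
\hline
\end{tabular}
\end{table}

For polynomial $\delta$, the numbers of probes and of tests of $\rho$ per interval
are now determined up to constant factors, and transitivity does not reduce them.
Two gaps remain.

First, we have not obtained $\gamma=O(n)$ in polynomial space.
Theorem~\ref{thm:main}(ii) comes within a factor of $n^{\varepsilon}$ only when
$q=O(n)$. When all non-empty sets are components, closing this gap would mean
listing the maximal bicliques of an $n\times q$ bipartite graph in $O(nq)$ delay
and polynomial space.

Second, for superpolynomial $\delta$ in the range of Theorem~\ref{thm:lower}(i),
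the upper and lower bounds on the number of probes per interval differ by a factor
of $t=O(\log\delta)$. We do not know which of them is the truth.

\end{document}
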